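\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\fc}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Balanced Picard stacks in degree greater than $3g-3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert and the Chow semistable and stable connected curves of genus $g$ and degree $d$ in $\PP^{d-g}$ for every $d>3g-3$ (with $d\ge5$ if $g=2$), and we deduce a modular description of the corresponding quotient stacks. Such a description was known only for $d>4g-4$. In our range semistable curves have at most double points. For $g\ge 4$ this fails at $d=3g-3$.
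\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the quotient stack $[H_d/GL(r+1)]$, where $r=d-g$ and $H_d$ is the locus of connected GIT-semistable curves in the Hilbert scheme of curves of genus $g\ge2$ and degree $d$ in $\PP^r$. Our goal is to say which polarized curves it parametrizes when $d$ is small. Put $v=d/(2g-2)$.

For large $d$, Caporaso \cite{cap}, building on Mumford \cite{mum} and Gieseker \cite{gie}, proved that the points of $H_d$ are the quasistable curves embedded by a balanced line bundle. Melo \cite[Theorem 3.2]{melo} deduced that $[H_d/GL(r+1)]$ is then the stack of balanced line bundles on quasistable curves. The best result since is due to Bini, Felici, Melo and Viviani \cite{bfmv}. They showed that this description holds for $v>4$ and, for $g\ge3$, they found the descriptions that replace it for $2<v\le4$. Their Problem A asks for the cases $v=2$ and $v=2-\eps$, and for the next critical value of $v$. They also leave open the degrees $5\le d\le8$ in genus two. At $v=2$, the locus of bicanonical curves had been treated by Hassett and Hyeon \cite{hh}.

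We describe the semistable and the stable points, for both the Hilbert and the Chow linearization, in the whole range
$$v>3/2,\qquad d\ge5.$$
By Theorem \ref{main}, they are the curves with double points embedded by a line bundle that is balanced in the sense of Definition \ref{balanced}. This condition is the solvability of finitely many explicit systems of linear inequalities. It involves the singularities, the multidegree, and certain tails and bridges of genus one or two, which we call links. Theorem \ref{stack} is the resulting isomorphism of stacks.

In section \ref{comb} we solve the inequalities in the absence of links. The Basic Inequality survives, with a tacnode counting $\frac52-v$ where a node counts $\frac12$. Below $2$, new singularities enter at $v=\frac{25}{14}$, $\frac{17}{10}$ and $\frac{23}{14}$.

Sections \ref{weights} and \ref{extremal} contain the verification of the Hilbert--Mumford criterion. We compute Chow weights from Newton polygons, as Li and Wang \cite{lw} do for nodal curves of large degree. In low degree the difficulty is that the subsheaves of $\OO_X(1)$ defined by a one-parameter subgroup can have nonzero $H^1$. We control this for a worst subgroup. The use of a worst subgroup goes back to Kempf \cite{kempf}; see \cite{js} for singular rational curves. We measure it against the distance from its largest weight to its average weight, instead of the Euclidean norm. With this choice all of $H^1$ comes from links. That hyperelliptic tails and bridges should be exchanged with double points is familiar from the Hassett--Keel program, and our constants $\kappa$ come from the characters of the Hodge bundle computed in \cite{afs}.

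The main theorems are proved in section \ref{modular}. In section \ref{low} we specialize them to $v\le2$. We give a closed description of the Chow semistable curves at $v=2$, and we show that Hilbert and Chow semistability differ for every $v\in(\frac32,2]$. Finally we exhibit a semistable curve with a triple point at $v=\frac32$, so the bound in Theorem \ref{main} cannot be lowered for $g\ge4$. We do not describe $H_d$ for $v\le\frac32$, and we do not list the closed orbits, which Problem A also requests.

\subsection{Preliminaries and notation}\label{prelim}

We work over an algebraically closed field $k$ of characteristic different from $2$. Except in Proposition \ref{sharp}, we assume $d>3g-3$ and $d\ge5$. Thus $d\ge2g+1$ and
$$\mu:=\frac{2d}{r+1}=\frac{4v}{2v-1}<3.$$
We write $a_+=\max(a,0)$. A \emph{curve} is reduced, connected and projective, and genus means arithmetic genus. Subcurves need not be connected. For a curve $X$ with a line bundle $L$ and a subcurve $Z$, we put $d_Z=\deg_ZL$ and $w_Z=\deg_Z\omega_X$, and we denote by $g_Z$ the genus of $Z$. The normalization is $\nu:\tilde X\to X$, and $\tilde L=\nu^*L$. An irreducible component $C$ has normalization $\tilde C$, of genus $\tilde g_C$. Points of $\tilde X$ are called \emph{branches}, and a branch is \emph{singular} if it lies over a singular point.

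A double point has one of two types. At an $A_{2\delta}$ the complete local ring is $k[[t^2,t^{2\delta+1}]]$. At an $A_{2\delta-1}$ it is the ring of pairs in $k[[t]]^2$ that are congruent modulo $t^\delta$; here we write $p'$ for the branch opposite to $p$. In both cases every $\OO$-module between the local ring $\OO$ and its normalization is a ring, either normal or again a double point. For a branch $p$ put
$$(\fc_p,\kappa_p)=(0,0),\qquad(2\delta,\delta^2),\qquad\bigl(\delta,\tfrac14\delta(\delta-1)\bigr)$$
according as $p$ lies over a smooth point, an $A_{2\delta}$ or an $A_{2\delta-1}$. So $\fc_p$ is the order of the conductor at $p$.

We will use the following case of \cite[Theorem 1.1]{cfhr}: if $d_Z\ge2g_Z+1$ for every connected subcurve $Z$, then $L$ is very ample and $H^1(L)=0$.

Let $M$ be a line bundle on a possibly disconnected curve $Y$ with double points. Consider the union of the components on which some section of $\omega_Y\otimes M^{-1}$ is nonzero. Its connected components $W$ are the \emph{special subcurves} of $M$. We have $H^0(\omega_Y\otimes M^{-1})=\bigoplus_WH^0(\omega_W\otimes M^{-1})$, and each $\omega_W\otimes M^{-1}$ has a section $\eta$ that is nonzero on every component. If $M$ is globally generated, Clifford's inequality holds:
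\begin{equation}\label{cliff}
\deg_WM\ge2h^0(W,M)-2.
\end{equation}
Indeed, $\eta$ and a general section of $M$ give an exact sequence $0\to\OO_W\to M|_W\oplus(\omega_W\otimes M^{-1})\to\omega_W\to0$. So $h^0(W,M)+h^1(W,M)\le g_W+1$, and Riemann--Roch concludes.

\subsection{Balanced line bundles on curves with double points}

Let $X$ be a curve of genus $g$ with at most double points and $L$ an ample line bundle of degree $d$. The first definition shares the $\delta$-invariant of each singular point among its branches.

\begin{defi}
A \emph{distribution} $\gamma$ consists of numbers $\gamma_p(j)\in[0,1]$, for $p\in\tilde X$ and integers $j\ge0$, such that
\begin{itemize}
\item $\gamma_p(j)=1$ if $p$ lies over an $A_{2\delta}$ and $j<2\delta$ is odd;
\item $\gamma_p(j)+\gamma_{p'}(j)=1$ if $p$ lies over an $A_{2\delta-1}$ and $j<\delta$;
\item $\gamma_p(j)=0$ in all other cases.
\end{itemize}
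We put $|\gamma_p|=\sum_j\gamma_p(j)$ and
$$G_p(N)=\frac{N^2}2+vN-2v\sum_j\gamma_p(j)(N-j)_+.$$
\end{defi}

\begin{defi}
Let $U\subset X$ be an open subset isomorphic to an affine plane curve $y^2=f(x)$ with $3\le\deg f\le6$, where $f$ may have multiple roots. Let $\overline U$ be its completion by one or two smooth points, called the \emph{ends}. It has genus $h\in\{1,2\}$ and maps to $X$, so the ends are branches of $X$. A \emph{link} is such a $U$ together with integers $a_p\ge1$, one for each end $p$, such that $L|_{\overline U}$ has a section $s_U$ with divisor $\sum a_pp$. We put $\kappa_U=h^2$ if there is one end and $\kappa_U=h(h+1)/2$ if there are two.

A \emph{packing} $\cS$ is a possibly empty set of disjoint links. Given $\cS$ and $p\in\tilde C$, put $N_p=\ord_ps_U$ if $C$ meets some $U\in\cS$, and $N_p=d_C$ otherwise.
\end{defi}

For example, an elliptic bridge $E$ attached at $p$ and $q$ gives a link if $L|_E\cong\OO_E(ap+bq)$ with $a,b\ge1$. An \emph{exceptional line} is a smooth rational component of degree one that meets the rest of $X$ in exactly two points, both nodes.

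\begin{defi}\label{balanced}
Let $\eps\ge0$. We say that $L$ is \emph{$\eps$-balanced} if it is very ample, $H^1(L)=0$, and for every packing $\cS$ there is a distribution such that
\begin{itemize}
\item[(B1)] $d_C=v(2\tilde g_C-2)+2v\sum_{p\in\tilde C}|\gamma_p|$ for every component $C$;
\item[(B2)] $G_p(N)+\eps\kappa_p\ge0$ for every branch $p$ and every integer $1\le N\le N_p$;
\item[(B3)] $\sum_{p\text{ end of }U}\bigl(G_p(a_p)+\eps\kappa_p\bigr)\ge(2v+\eps)\kappa_U$ for every $U\in\cS$.
\end{itemize}
We say that $L$ is \emph{stably $\eps$-balanced} if, in addition, the components other than exceptional lines form a connected subcurve, and the distributions can be chosen with all inequalities strict, except those of (B2) on exceptional lines.

We say that $L$ is \emph{(stably) $0^+$-balanced} if it is (stably) $\eps$-balanced for all small $\eps>0$.
\end{defi}

Condition (B2) holds strictly at nonsingular branches, so only finitely many distinct finite systems occur. By compactness, a $0^+$-balanced line bundle is $0$-balanced.

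\subsection{The numerical criteria}\label{criteria}

Let $X\subset\PP^r$ be a connected subscheme with Hilbert polynomial $P(m)=dm+1-g$. Put $L=\OO_X(1)$ and $V=H^0(\PP^r,\OO(1))$. A \emph{weight} is a function $\rho:V\setminus0\to\R$ such that each $V_t=\{\rho\le t\}\cup\{0\}$ is a subspace. Put $|\rho|=\sum_tt\dim(V_t/V_{<t})$.

An integral weight comes from a one-parameter subgroup of $GL(V)$, which degenerates $X$ to a scheme $X_0$. For $m\gg0$ the total weight of $H^0(X_0,\OO(m))$ is a polynomial $W_m(\rho)=\frac12e(\rho)m^2+\cdots$. On the weights diagonal in a fixed basis, $e$ is the minimum of finitely many integral linear forms, read off from the Chow form. This defines $e$ for real weights, and only finitely many such functions occur as the basis varies. By \cite[\S2]{mum}, $X$ is Chow semistable if and only if $e(\rho)\le\mu|\rho|$ for all $\rho$, that is,
$$\Ch(\rho):=2v|\rho|-(v-\tfrac12)e(\rho)\ge0.$$
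Hilbert semistability always refers to the $m$-th Hilbert point for $m\gg0$ (see \cite[\S3]{hh}). It means that every integral weight satisfies
\begin{equation}\label{hilb}
\frac{mP(m)}{r+1}|\rho|-W_m(\rho)\ge0\qquad\text{for }m\gg0.
\end{equation}
The bound on $m$ is automatically uniform, since three values of $m$ determine $W_m$ and each of them gives finitely many piecewise linear functions. Stability means that the inequalities are strict for nonconstant $\rho$.

A \emph{profile} $\phi$ on $X_{\rm red}$ consists of a real number $c_C$ for each component, its \emph{level}, and of functions on $[0,\infty)$
$$\phi_p(j)=c_C+\sum_{N\ge1}\lambda_{p,N}(N-j)_+\qquad(p\in\tilde C),$$
where the $\lambda_{p,N}$ are nonnegative and almost all zero. Let $\ell_p$ be the least $j$ with $\phi_p(j)=c_C$. We call $\phi$ \emph{nef} if $\sum_{p\in\tilde C}\ell_p\le d_C$ for all $C$. Put
$$e_C(\phi)=2d_Cc_C+\sum_{p\in\tilde C}\sum_N\lambda_{p,N}N^2,\qquad e(\phi)=\sum_Ce_C(\phi).$$
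For large $T$, the difference $2d_CT-e_C(\phi)$ is twice the integral over $c_C<t<T$ of $d_C-\sum_{p\in\tilde C}\min\{j\in\R_{\ge0}:\phi_p(j)\le t\}$. For nef $\phi$ the integrand is positive. Hence \emph{$e_C$ is strictly increasing on nef profiles on $C$}.

The profile $\phi^\rho$ of a weight $\rho$ is given by its Newton polygons. Call a point \emph{realized} at $p$ if it equals $(\ord_ps,\rho(s))$ for some $s\in V$ that is nonzero on the component of $p$. Then $\phi_p^\rho$ is the largest convex nonincreasing function lying below the realized points. This profile is nef, and
\begin{equation}\label{newton}
e(\rho)=\sum_C\operatorname{mult}_C(X)\,e_C(\phi^\rho).
\end{equation}
This is the formula of \cite[\S2]{lw}. It holds for any singularities, because $e(\rho)$ depends additively on the cycle and is an intersection number that can be computed on $\tilde C\times\mathbb A^1$ \cite[\S2]{mum}, where the ideal $(t^{\rho(s)}s)$ is locally monomial.

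If $X_{\rm red}$ is nondegenerate, a profile defines a weight $\rho_\phi(s)=\max_p\phi_p(\ord_ps)$, where $p$ runs over the components on which $s\ne0$. We have $\rho\ge\rho_\phi$ if and only if $\phi^\rho\ge\phi$. So for reduced $X$ and nef $\phi$,
\begin{equation}\label{mono}
e(\rho_\phi)\ge e(\phi),\quad\text{with equality only if $\phi$ is the profile of $\rho_\phi$.}
\end{equation}

\section{Combinatorial description of balanced multidegrees}\label{comb}

Let $X$ be a curve with at most double points and $L$ an ample line bundle of degree $d$. Call a distribution \emph{admissible} if it satisfies (B1) and (B2) for the empty packing with $\eps=0$.

Put $u_p=2v|\gamma_p|-v\fc_p$. Then $u_p=0$ at unibranch points and $u_p+u_{p'}=0$ at the others. Condition (B1) says that
\begin{equation}\label{flow}
d_Z-vw_Z=\sum_{p\in\tilde Z}u_p\qquad\text{for every subcurve }Z.
\end{equation}
The inequality $G_{p'}(1)\ge0$ says that $2v\gamma_p(0)\ge v-\frac12$. Let $Z$ be a connected subcurve meeting the rest of $X$ in $k_Z$ distinct points. If an admissible distribution exists, adding (B1) over $Z$ gives
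\begin{equation}\label{degZ}
d_Z\ge v(2g_Z-2)+(v-\tfrac12)k_Z.
\end{equation}
Since $v>\frac32$ and $d\ge2g+1$, it follows that
\begin{equation}\label{degZ2}
d_Z\ge2g_Z+1\qquad\text{unless }g_Z=k_Z=1.
\end{equation}

A \emph{pendant} component is a smooth rational component meeting the rest of $X$ in a single point, which is either a tacnode, the degree being $1$, or an $A_5$, the degree being $1$ or $2$.

\begin{prop}\label{basic}
Let $L$ be very ample. An admissible distribution exists if and only if the following two conditions hold.
\begin{itemize}
\item[(a)] Every singular point is a node or appears in the table with $v\le v_0$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c}
singular point&$v_0$\\ \hline
cusp $A_2$&$4$\\
tacnode $A_3$ on a pendant line&$7/2$\\
any other tacnode&$2$\\
ramphoid cusp $A_4$&$25/14$\\
$A_5$ on a pendant conic&$17/10$\\
$A_5$ on a pendant line&$23/14$
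\end{tabular}
\end{center}
\item[(b)] If a subcurve $Z$ meets the rest of $X$ in exactly $n_Z$ nodes and $t_Z$ tacnodes, none of them on a pendant component, then
\begin{equation}\label{BI}
|d_Z-vw_Z|\le\tfrac12n_Z+(\tfrac52-v)t_Z.
\end{equation}
\end{itemize}
These conditions are sufficient even if $L$ is only ample. For very ample $L$, an admissible distribution satisfies $2v|\gamma_p|>\fc_p$ at every singular branch.
\end{prop}

\begin{proof}
Let $\gamma$ be admissible and let $p\in\tilde C$ be a singular branch.

Suppose that $p$ lies over an $A_{2\delta}$. If $\delta=1$ and $v>4$, then $d_C\ge4$ by \eqref{degZ} and $G_p(4)=8-2v<0$, which is impossible. If $\delta\ge2$, then $d_C\ge2\delta+1$ by \eqref{degZ2}. For $\delta=2$ we have $G_p(5)=\frac{25}2-7v$, and for $\delta\ge3$ we have $G_p(7)=\frac{49}2-17v<0$. This proves (a) at unibranch points.

Suppose that $p$ lies over an $A_{2\delta-1}$. If $\delta\ge3$, then $G_p(3)+G_{p'}(3)=9-6v<0$, so one of the two branches lies on a line or a conic. Assume that $p'$ lies on a line or conic $C'$ of degree $n$. Let $S$ be the sum of $2v|\gamma_q|$ over the other branches $q$ of $C'$. Then $S=0$ if $C'$ contains no other singular point, and $S\ge v-\frac12>1$ otherwise. By (B1), $2v|\gamma_{p'}|=n+2v-S$. For $n\le N\le d_C$, the inequality $(N-j)_+\le N-n+(n-j)_+$ gives
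\begin{align*}
0\le G_p(N)+G_{p'}(n)\le{}&\frac{N^2+n^2}2+v(N+n)-2v\sum_{j<\delta}(N-j)_+\\
&+(N-n)(n+2v-S).
\end{align*}
For $(\delta,n,N)=(2,1,3)$, $(3,2,3)$ and $(3,1,4)$ the right side is
$$7-2v-2S,\qquad\tfrac{17}2-5v-S,\qquad\tfrac{23}2-7v-3S,$$
and for $\delta\ge4$ and $N=4$ it is negative. These values of $N$ are allowed: apply to $C\cup C'$ the bound \eqref{degZ2} if $\delta\ge3$, and the bound \eqref{degZ} if $\delta=2$ and $v>\frac72$. So $\delta\le3$, every $A_5$ lies on a pendant component, and the three pendant rows of the table hold.

At a node, (B2) gives $|u_p|\le\frac12$. Consider a tacnode that is not on a pendant line. If $p$ is not on a line, then $0\le G_p(2)+G_{p'}(1)=\frac52-v-u_p$. If $p$ is on a line, then
\begin{equation}\label{line}
u_p=1-S\le\tfrac32-v,
\end{equation}
with $S$ defined as above for that line. Hence $|u_p|\le\frac52-v$. At most one branch is on a line. If one is, adding the two bounds gives $v\le2$. If none is, $0\le G_p(2)+G_{p'}(2)=4-2v$ gives the same. This completes (a), and (b) follows from \eqref{flow}. On a pendant component $u_p$ equals $1$ at a tacnode and $n-v$ at an $A_5$. So $|u_p|\le\fc_p/2$ in all cases, which gives the last assertion.

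Conversely, assume (a) and (b). Merge each pendant vertex of the dual graph with its neighbour. By the max-flow min-cut theorem, \eqref{BI} provides numbers $u_p=-u_{p'}$ satisfying \eqref{flow} for the merged graph, with $|u_p|\le\frac12$ at nodes and $|u_p|\le\frac52-v$ at tacnodes. At a node take $2v\gamma_p(0)=v+u_p$, so that $G_p(N)=\frac12N^2-u_pN\ge0$. At a tacnode with $u_p=\frac52-v$ take $2v\gamma_p=(v-\frac12,3)$. Then
$$2G_p(N)=(N-2)(N-3)\ge0,\qquad2G_{p'}(N)=(N-1)(N+6-4v)\ge0.$$
For other values of $u_p$ take a convex combination of this choice and its mirror image.

On the branch of a pendant component take $2v\gamma$ equal to $(v+\frac12,v+\frac12)$, to $\frac{2v+2}3(1,1,1)$ or to $(v+\frac12,v+\frac12,0)$, in the order of the table. Then (B1) holds on all components, and (B2) holds on the pendant ones. It remains to check (B2) at the opposite branches and at cusps. In the order of the table, and for $N\ge2$ (for $N\ge3$ at an $A_4$), the value of $2G_p(N)$ at $v=v_0$ is
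\begin{gather*}
(N-4)^2,\qquad(N-2)(N-3),\qquad(N-5)(N-\tfrac{40}7),\\
(N-3)(N-\tfrac{16}5),\qquad(N-4)(N-\tfrac{27}7).
\end{gather*}
These are nonnegative at integers, and for these $N$ the function $G_p(N)$ is nonincreasing in $v$. For the smaller values of $N$ it is positive.
\end{proof}

For nodal curves, \eqref{BI} is the Basic Inequality of \cite{cap}.

\section{Weights on curves with double points}\label{weights}

We begin with necessary conditions, obtained by the method of \cite{mum,gie}.

\begin{prop}\label{potential}
A connected Chow semistable subscheme $X\subset\PP^r$ with Hilbert polynomial $P$ is a curve with at most double points, $H^1(X,L)=0$ and $V=H^0(X,L)$.
\end{prop}

\begin{proof}
For a linear subspace $\Pi\subset\PP^r$, let $\rho_\Pi$ be $0$ on the forms vanishing on $\Pi$ and $1$ on the others. Then $|\rho_\Pi|=\dim\Pi+1$. A component $C$ has $e_C=2d_C$ if $C\subset\Pi$; otherwise $e_C$ is the degree of the preimage of $\Pi$ in $\tilde C$. Taking for $\Pi$ the span of $X_{\rm red}$ shows that $X_{\rm red}$ is nondegenerate. Taking a point shows that the cycle of $X$ has multiplicity at most $2$ everywhere.

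A multiple component $C$ would therefore meet no other, and the cycle would be $2C$ with $d_C\ge r\ge3$. The nef profile equal to $(3-j)_+$ at one point and to $0$ elsewhere would give $|\rho_\phi|\le6$ and $e(\rho_\phi)\ge18$, contradicting $\mu<3$. So $X$ is generically reduced and $X_{\rm red}$ has at most double points.

Suppose that $L$ has a special subcurve $W\subset X_{\rm red}$, with span $\Pi$ of dimension $n-1$. Then $n\ge3$, since $W$ is not a line. By \eqref{cliff}, $4n-4\le2d_W\le e(\rho_\Pi)\le3n-1$. So $n=3$ and $e(\rho_\Pi)=2d_W$, which forces $W=X_{\rm red}$ and contradicts $r\ge3$. Thus $H^1(X_{\rm red},L)=0$. If $l$ is the length of the nilradical of $\OO_X$, we get $r+1\le h^0(X_{\rm red},L)=r+1-l$. The proposition follows.
\end{proof}

In the rest of this section and in the next, $X\subset\PP^r$ satisfies the conclusions of Proposition \ref{potential}.

Given a profile $\phi$, define on the components of level at most $t$ the divisor $B_t=\sum_p\#\{j\in\mathbb Z_{\ge0}:\phi_p(j)>t\}\,p$. Let $\tilde L_t$ be $\tilde L(-B_t)$ on these components and zero on the others, and put $L_t=L\cap\nu_*\tilde L_t$. The filtration of $\rho_\phi$ is $V_t=H^0(L_t)$.

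For a packing $\cS$, let $\cK_\cS$ be the cone of pairs $\xi=(\phi,(\sigma_U)_{U\in\cS})$, where $\phi$ is a profile with $\ell_p\le N_p$ for all $p$, and $0\le\sigma_U\le\lambda_{p,a_p}$ for each end $p$ of $U$. Define
\begin{align*}
\Psi(\xi,\gamma)&=\sum_Cc_C\Bigl(d_C-v(2\tilde g_C-2)-2v\sum_{p\in\tilde C}|\gamma_p|\Bigr)\\
&\qquad+\sum_{p,N}\lambda_{p,N}G_p(N)-2v\sum_U\kappa_U\sigma_U,\\
\Psi(\xi)&=\max_\gamma\Psi(\xi,\gamma),\qquad\Lambda(\xi)=\sum_{p,N}\kappa_p\lambda_{p,N}-\sum_U\kappa_U\sigma_U.
\end{align*}
Evaluating on generators of the cone shows that
\begin{equation}\label{dual}
\gamma\text{ satisfies (B1)--(B3)}\iff\Psi(\cdot,\gamma)+\eps\Lambda\ge0\text{ on }\cK_\cS.
\end{equation}
Put $\Delta(\phi)=\min_\gamma\sum_{p,j}\gamma_p(j)\phi_p(j)$ and
$$R_C(\phi)=(d_C+1-\tilde g_C)c_C+\sum_{p\in\tilde C}\sum_{j\ge0}(\phi_p(j)-c_C).$$
Substituting the definitions of $\phi_p$ and $G_p$ gives
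\begin{equation}\label{psi}
\Psi(\xi)=\sum_C\bigl(2vR_C(\phi)-(v-\tfrac12)e_C(\phi)\bigr)-2v\Delta(\phi)-2v\sum_U\kappa_U\sigma_U.
\end{equation}

For a link $U$, the forms $x^i\,dx/y$ with $0\le i<h$ are a basis of $H^0(\omega_{\overline U})$. Each has the same vanishing order at all ends. The set $O_U$ of these orders is $\{0,2,\dots,2h-2\}$ if there is one end and $\{0,1,\dots,h-1\}$ if there are two. In both cases $\kappa_U=\sum_{o\in O_U}(o+1)$.

\begin{lem}\label{formula}
For $\xi\in\cK_\cS$ we have $\int h^1(L_t)\,dt\ge\sum_U\kappa_U\sigma_U$, and
$$2v|\rho_\phi|-(v-\tfrac12)e(\phi)=\Psi(\xi)-2v\Bigl(\int h^1(L_t)\,dt-\sum_U\kappa_U\sigma_U\Bigr).$$
In particular, $\Ch(\rho_\phi)\le\Psi(\xi)$ if $\phi$ is nef.
\end{lem}

\begin{proof}
We have $|\rho_\phi|=\int t\,dh^0(L_t)=\int t\,d\chi(L_t)-\int h^1(L_t)\,dt$, and Riemann--Roch gives $\int t\,d\chi(\tilde L_t)=\sum_CR_C(\phi)$. At an $A_{2\delta}$, the length of $\nu_*\tilde L_t/L_t$ is the number of odd $j<2\delta$ with $\phi_p(j)\le t$. At an $A_{2\delta-1}$, it is the number of $j<\delta$ with $\min(\phi_p(j),\phi_{p'}(j))\le t$. So $\int t\,d\chi(L_t)=\sum_CR_C(\phi)-\Delta(\phi)$, and the formula follows from \eqref{psi}.

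Let $c$ be the lowest level of a component of $U\in\cS$, and let $\alpha$ be the basis form of order $o\in O_U$. For $c\le t<c+(o+1)\sigma_U$, the local sections of $L_t$ vanish to order at least $a_p-o$ at each end. So multiplication by $\alpha/s_U$ maps $L_t$ to the direct image of $\omega_{\overline U}$, which is a subsheaf of $\omega_X$. For fixed $t$ these maps are linearly independent in $\Hom(L_t,\omega_X)=H^1(L_t)^\vee$. Integration gives the inequality. The last assertion follows from \eqref{mono}.
\end{proof}

\section{Extremal weights}\label{extremal}

If $\rho\le0$ is a nonzero weight, both $|\rho|$ and $e(\rho)$ are negative. By the finiteness recalled in \S\ref{criteria}, the ratio $e(\rho)/|\rho|$ has a minimum $\mu'>0$ on such weights. We call $\rho$ \emph{extremal} if it attains the minimum. Constant weights show that $\mu'\le\mu$, and equality holds exactly when $X$ is Chow semistable. If $\rho$ is extremal and $\rho\le\rho'\le0$, then $e(\rho')\le\mu'|\rho'|$, and so
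\begin{equation}\label{var}
e(\rho')-e(\rho)\le\mu\,(|\rho'|-|\rho|).
\end{equation}
Thus the bound $\mu<3$ can be used whether or not $X$ is semistable.

For $m\ge1$, the functions $\phi^{(m)}_p(j)=m\phi_p(j/m)$ form a profile for $L^m$. We denote the corresponding subsheaves by $L^m_t$.

\begin{prop}\label{structure}
Suppose that $X$ has an admissible distribution. Let $\rho$ be an extremal weight with profile $\phi$. Then $\rho=\rho_\phi$, and there are a packing $\cS$ and a point $\xi=(\phi,(\sigma_U))\in\cK_\cS$ such that
$$\int h^1(L^m_t)\,dt=\sum_{U\in\cS}\kappa_U\sigma_U\qquad\text{for all }m\ge1.$$
In particular $\Ch(\rho)=\Psi(\xi)$. If $v>\frac{25}{14}$, all links of $\cS$ have genus one.
\end{prop}

\begin{proof}
The weight $\rho_\phi\le\rho$ also has profile $\phi$. So $\mu'|\rho|=e(\rho_\phi)\le\mu'|\rho_\phi|$, and $\rho=\rho_\phi$.

\smallskip
\emph{Step 1: raising part of the filtration.}
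Let $t<0$ and let $K$ be a subspace with $V_{<t}\subset K\subsetneq V_t$. Add a small $\eps>0$ to $\rho$ on $V_t\setminus K$. Then $e_C$ increases by $\eps\,i_C$, where $i_C\ge0$ is an integer because the Chow weight of $C$ is piecewise integral linear. By strict monotonicity, $i_C\ge1$ if the profile changes on $C$. By \eqref{var},
\begin{equation}\label{gain}
\sum_Ci_C<3\dim(V_t/K).
\end{equation}

Let $Y$ be the union of the components of level $t$, and let $B=\sum_{p\in\tilde Y}\ell_pp$. This is the base divisor of $V_t$ on $\tilde Y$. Let $M$ be the image of $L_t$ in $L|_Y$. A general element of $V_t$ generates $\tilde L(-B)$ at all singular branches. Dividing by it, we see from \S\ref{prelim} that $M$ is a line bundle on a partial normalization $Y'$ of $Y$, generated by $V_t$. Away from $B$ we have $Y'=Y$ and $M=L|_Y$.

For $p\in B$, the last sloping edge of $\phi_p$ ends at $(\ell_p,t)$. Let $-\sigma_p$ be its slope, and let $n_p\ge1$ be the least integer such that $(\ell_p-n_p,t+n_p\sigma_p)$ is realized. For a component $C$ of $Y$, the change in the areas under the polygons gives
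\begin{equation}\label{iC}
i_C=\begin{cases}
2\deg_CM+\sum_{p\in B\cap\tilde C}n_p&\text{if }K|_C=0,\\
\deg E+\sum_{p\in B\cap E}n_p&\text{if $K$ has base divisor $B+E$ on $\tilde C$.}
\end{cases}
\end{equation}

\smallskip
\emph{Step 2: the special subcurves of $M$.}
Let $W\subset Y'$ be a special subcurve and $n=\dim V_t|_W$. Since $H^1(L)=0$, there is a point of $B$ on $W$. Put $\iota=1$ if the image of $W$ meets another component of $X$ away from $B$, and $\iota=0$ otherwise. Take for $K$ the sections of $V_t$ vanishing on $W$. If $\iota=1$, the value $\phi_q(0)$ rises at the branch $q$ of that other component. So \eqref{gain} and \eqref{iC} give
$$2\deg_WM+\sum_{p\in B\cap\tilde W}n_p+\iota\le3n-1.$$
By \eqref{cliff}, $n\le2$. If $n=2$, choose $p\in B\cap\tilde W$ and take instead the hyperplane $K=\{s\in V_t:\ord_ps>\ell_p\}$. Then $\dim K|_W=1$, so \eqref{iC} gives $\sum i_C\ge\deg_WM+1\ge3$, contradicting \eqref{gain}. Hence $n=1$. So $M|_W$ is trivialized by a section $s_0\in V_t$, whose divisor on $\tilde W$ is $B$, and
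\begin{equation}\label{two}
\sum_{p\in B\cap\tilde W}n_p+\iota\le2.
\end{equation}
Every component of $W$ contains a point of $B$, because $L$ is ample.

We claim that $W$ is smooth at the points of $B$. Suppose it is singular at such a point, lying over a double point $z\in X$ with invariant $\delta$. Then all branches at $z$ lie on $W$. One of them has $\ell_p<\fc_p$, since otherwise $M=\nu_*\tilde L(-B)$ near $z$. If $z$ has one branch, $\ell_p$ is even and $\ell_p-1$ is not the order of a section, so $n_p\ge2$. If it has two, then $\ell_p=\ell_{p'}<\delta$. In both cases \eqref{two} shows that $\iota=0$ and that $W$ has no other point of $B$. Thus $W$ covers $X$ and $d=\deg B\le2\delta-2\le2g$, a contradiction.

No rational function on $W$ has a simple pole at a point of $B$ and is regular elsewhere. Such a function would map the component $C$ containing the pole isomorphically to $\PP^1$, and the other component, if any, to a point. Then $\deg_C\omega_W<0$, whereas $\omega_W$ has a section that is nonzero on $C$.

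Choose $p\in B\cap\tilde W$ with $\sigma_p$ minimal and a section $s$ realizing $(\ell_p-n_p,t+n_p\sigma_p)$. Put $x=s/s_0$ on $W$. If $p$ is the only point of $B$ on $W$, the previous paragraph gives $n_p=2$. If there is a second point $q$, then $n_p=1$, and $\phi_q(\ord_qs)\le t+\sigma_p$ shows that $x$ has at most a simple pole at $q$, and none unless $\sigma_q=\sigma_p$. So it has a simple pole there and $\sigma_q=\sigma_p$. In both cases $\iota=0$ and $x:W\to\PP^1$ is a finite double cover with fibre over $\infty$ supported on $B$.

Therefore $U=W\setminus B$ is an open subset of $X$ of the form $y^2=f(x)$, and $\overline U=W$ has genus $h\ge1$. Put $s_U=s_0|_W$, $a_p=\ell_p$ and $\sigma_U=\sigma_p=\lambda_{p,a_p}$. Let $\cS$ be the set of all $U$ obtained in this way from all levels $t<0$. They are disjoint.

\smallskip
\emph{Step 3: the shape of $\phi$ on $U$.}
For each end put $f_p(j)=\phi_p(a_p-j)$, where $0\le j\le a_p$. This function is convex and strictly increasing, with initial slope $\sigma_U$, and it is negative for $j<a_p$. We claim that $h\le2$, that $h=2$ implies $\mu\ge\frac{25}9$, and that some end $p$ satisfies
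\begin{equation}\label{good}
a_p-o>\fc_p\quad\text{and}\quad f_p(o+1)=t+(o+1)\sigma_U\qquad\text{for all }o\in O_U.
\end{equation}
Adding (B1) over the components of $U$ and using Proposition \ref{basic} gives
\begin{equation}\label{ends}
\sum_{\rm ends}a_p=v(2h-2)+2v\sum_{\rm ends}|\gamma_p|>3h-3+\sum_{\rm ends}\fc_p.
\end{equation}
The inequality is strict because, as $g\ge2$, either $h\ge2$ or some end is singular. This proves the claim for $h=1$.

Let $h\ge2$, so that $\sum a_p\ge2h+1$ by \eqref{degZ2}. We replace the values $f_p(j)$ at integers by $f_p(j)+\eps\psi_p(j)$, with $\psi_p\ge0$ and with $\psi_p(0)$ the same for all ends. In each case below, the new functions are convex and nonpositive for small $\eps$, so they define a nef profile $\phi'$ with $\phi\le\phi'\le0$. Then $e(\phi')-e(\phi)$ is $\eps$ times the \emph{gain}
$$\sum_{\rm ends}\bigl(\psi_p(0)+2\psi_p(1)+\dots+2\psi_p(a_p-1)+\psi_p(a_p)\bigr).$$

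The conditions defining $\rho_\phi$ and $\rho_{\phi'}$ differ only on $\overline U$. So, step by step, the quotient of the two filtrations of $V$ injects into the quotient of the two filtrations that $\phi$ and $\phi'$ define on $H^0(\overline U,L)$. Hence $|\rho_{\phi'}|-|\rho|$ is at most the increase of the total weight of $H^0(\overline U,L)$. We call this increase, divided by $\eps$, the \emph{cost}. By \eqref{mono} and \eqref{var}, the gain is at most $\mu$ times the cost.

With one end, the basis $x^is_U$, $x^iys_U$ shows that the weights of $H^0(\overline U,L)$ are the $f_p(j)$ with $j\le a_p$ even or greater than $2h$. With two ends $p,q$, there is for each $j>h$ a function with a pole of order $j$ at one prescribed end only. Together with the powers of $x$, these show that the weights are $\max(f_p(j),f_q(j))$ for $j\le\min(h,a_p,a_q)$, then $f_p(j)$ for $h<j\le a_p$, and $f_q(j)$ for $h<j\le a_q$.

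Suppose there is one end. If $h\ge3$, then $\psi=(7-j)_+$ has gain $49$ and cost $16$, which is impossible. So $h=2$, and $\psi=(5-j)_+$ gives $\mu\ge\frac{25}9$. If $f_p$ had a corner at $1$, then $\psi=(0,1,0,\dots)$ would have gain $2$ and cost $0$. If it had a corner at $2$, then $\psi=(0,1,2,0,\dots)$ would have gain $6$ and cost $2$. So $f_p$ is linear on $[0,3]$, and \eqref{good} follows from \eqref{ends}.

Suppose there are two ends, with $a_p\ge a_q$. If $a_q\ge3$, then $\psi_p=\psi_q=(3-j)_+$ has gain $18$ and cost $6$. So $a_q\le2$ and $a_p\ge2h-1\ge h+1$. Put $n=\min(h+1,4)$ and $\psi_p=(n-j)_+$.
\begin{itemize}
\item If $a_q=2$ and $f_q(2)\le f_p(2)$, take $\psi_q=(n,n-1,n-2)$. The gain is $n^2+4n-4$ and the cost is $3n-3$.
\item Otherwise $a_q=1$ or $f_q$ has a corner at $1$, and we take $\psi_q=(n,n-1)$, extended by zero. The gain is at least $n^2+2n-1$ and the cost is $2n-1$.
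\end{itemize}
For $n=4$ the ratios are at least $\frac{28}9$ and $\frac{23}7$, which exceed $3$. So $h=2$, and the ratios $\frac{17}6$ and $\frac{14}5$ for $n=3$ give $\mu>\frac{25}9$.

Assume that $f_p$ has a corner at $1$. If $a_q=1$ or $f_q$ has a corner at $1$, raising only $f_p(1)$ and $f_q(1)$ has gain at least $3$ and cost $1$. Otherwise $f_q(2)<f_p(2)$, and raising only $f_q(2)$ has gain $1$ and cost $0$. Both are impossible. So $f_p$ is linear on $[0,2]$, and \eqref{good} follows from \eqref{ends} and $a_q\le2$.

This proves the claim. In particular $\cS$ is a packing and $\xi\in\cK_\cS$. Note that $\mu\ge\frac{25}9$ means $v\le\frac{25}{14}$.

\smallskip
\emph{Step 4: the bound on $h^1$.}
The proof of Lemma \ref{formula}, with $s_U^m$ in place of $s_U$, gives $\int h^1(L^m_\tau)\,d\tau\ge\sum\kappa_U\sigma_U$. For $\tau\ge0$ we have $L^m_\tau=L^m$, which is nonspecial. Let $\tau<0$. Regard the elements $\eta\in\Hom(L^m_\tau,\omega_X)$ as rational sections of $\omega_{\tilde X}\otimes\tilde L^{-m}$, and filter this space by the lowest level of a component on which $\eta\ne0$.

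Suppose that $\eta$ vanishes on the components with $c_C<t$, where $mt\le\tau$, and take $Y$ and $M$ as in Step 1. The restriction of $\eta$ to $L^m_{mt}$ factors through the image of this sheaf in $L^m|_Y$, which contains $M^m$. So $\eta|_Y\in H^0(\omega_{Y'}\otimes M^{-m})$. Multiplying by the $(m-1)$-st power of a general section of $M$ and using Step 2, we find
$$\eta|_Y=\sum_U\alpha_Us_U^{-m},\qquad\alpha_U\in H^0(\omega_{\overline U}),$$
where $U$ runs over the links of level $t$.

If $\alpha_U\ne0$, let $o\in O_U$ be its order at the end $p$ of \eqref{good}. Then $\eta$ has a pole of order $ma_p-o>\fc_p$ at $p$. The conductor contains a local section of $L^m$ that has order $ma_p-o-1$ at $p$ and is zero on the other branch, if there is one. Its product with $\eta$ has nonzero total residue, so it is not a section of $L^m_\tau$. Therefore
$$\tau<\phi^{(m)}_p(ma_p-o-1)=mt+(o+1)\sigma_U.$$
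The dimension of a subspace of $H^0(\omega_{\overline U})$ is the number of its vanishing orders at $p$. So $h^1(L^m_\tau)$ is at most the number of pairs $(U,o)$ with $mt\le\tau<mt+(o+1)\sigma_U$, where $t$ is the level of $U$. Integration gives the reverse inequality. Finally, $\Ch(\rho)=\Psi(\xi)$ by Lemma \ref{formula}.
\end{proof}

When the Chow weight vanishes, the same data give the Hilbert weight.

\begin{lem}\label{hilbweight}
Suppose that $X$ is Chow semistable and has an admissible distribution. Let $\rho$ be an integral weight with $\Ch(\rho)=0$ and with profile $\phi$. Then $\rho=\rho_\phi$, and for some packing there is $\xi=(\phi,(\sigma_U))\in\cK_\cS$ with $\Psi(\xi)=0$. For any such $\cS$ and $\xi$, the left side of \eqref{hilb} equals $(m-1)\Lambda(\xi)$.
\end{lem}

\begin{proof}
Adding a constant changes nothing, so we may assume $\rho<0$. Then $\rho$ is extremal, and Proposition \ref{structure} gives $\rho=\rho_\phi$ and a point $\xi$. The equation $\Psi(\xi)=0$ determines $\sum\kappa_U\sigma_U$ from $\phi$, so it suffices to treat this $\xi$.

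Put $b_p=\phi_p(0)-\phi_p(1)=\sum_N\lambda_{p,N}$. We first show that $b_p=b_{p'}$ at every point $z$ of type $A_{2\delta-1}$ with $\delta\ge2$. Suppose that $b_p>b_{p'}$. Let $t=\phi_p(0)=\phi_{p'}(0)$, and apply Step 1 to the hyperplane $K\subset V_t$ of sections vanishing at $z$. A section of order $1$ at $p$ has order $1$ at $p'$, so $(1,\phi_p(1))$ is not realized. Raising the vertex $(0,t)$ therefore contributes at least $2$ at $p$. It contributes at least $1$ at $p'$ if $b_{p'}>0$. If $b_{p'}=0$, then $p'$ lies on a different component, where the profile changes, and again we get at least $1$. This contradicts \eqref{gain}.

Since $\Ch(\rho)=0$, the limit $X_0$ is Chow semistable. It is connected, so it satisfies Proposition \ref{potential}. In particular $H^1(X_0,\OO(m))=0$ for all $m\ge1$, and the polynomial $W_m$, which is the weight of the Euler characteristic, has $W_1=|\rho|$. The left side of \eqref{hilb} thus has degree at most one and vanishes at $m=1$. It equals $(m-1)W_0$.

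Let $\mathcal X\to\mathbb A^1$ be the degeneration, with parameter $t$, and let $s\in H^0(L^m)$. As $X_0$ is reduced, $t^\tau s$ is regular on $\mathcal X$ if and only if it is regular on the normalization of $\mathcal X$. This can be tested on the normalized blow-up of $\tilde X\times\mathbb A^1$ along the locally monomial fractional ideal of $\rho$. There it means $\tau\ge\phi^{(m)}_p(\ord_ps)$ for all $p$. Hence $W_m=|\rho_{\phi^{(m)}}|$ for $m\gg0$. As in Lemma \ref{formula}, now for $L^m$,
$$W_m=\sum_CR_C(\phi^{(m)})-\Delta(\phi^{(m)})-\int h^1(L^m_\tau)\,d\tau.$$
The first sum is a polynomial in $m$ without constant term. For $j\le m$ we have $\phi^{(m)}_p(j)=m\phi_p(0)-jb_p$. So the constant term of $-\Delta(\phi^{(m)})$ is the sum of $\delta^2b_p$ over the points $A_{2\delta}$ and of $\binom\delta2b_p$ over the points $A_{2\delta-1}$, which is $\sum_p\kappa_pb_p$. By Proposition \ref{structure}, $W_0=\Lambda(\xi)$.
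\end{proof}

\section{Modular description of the quotient stacks}\label{modular}

\begin{teo}\label{main}
Let $g\ge2$, $d>3g-3$ and $d\ge5$. Let $X\subset\PP^{d-g}$ be a connected subscheme with Hilbert polynomial $dm+1-g$.
\begin{itemize}
\item[(i)] $X$ is Chow semistable (resp.\ stable) if and only if it is a curve with at most double points, embedded by the complete linear system of a $0$-balanced (resp.\ stably $0$-balanced) line bundle.
\item[(ii)] $X$ is Hilbert semistable (resp.\ stable) if and only if the same holds with $0^+$ in place of $0$.
\end{itemize}
If $v>\frac{25}{14}$, it suffices in Definition \ref{balanced} to consider links of genus one.
\end{teo}

\begin{proof}
By Proposition \ref{potential} we may assume that $X$ satisfies its conclusions.

\smallskip
\emph{Sufficiency.} Let $L$ be $0$-balanced. An extremal weight has $\Ch(\rho)=\Psi(\xi)\ge0$ by Proposition \ref{structure} and \eqref{dual}. So $\mu'=\mu$ and $X$ is Chow semistable.

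For the other three assertions we need only consider integral weights with $\Ch(\rho)=0$. Take $\xi$ as in Proposition \ref{structure}, after a shift of $\rho$, so that $\Psi(\xi)=0$. If $L$ is $0^+$-balanced, \eqref{dual} gives $\Lambda(\xi)\ge0$, and $X$ is Hilbert semistable by Lemma \ref{hilbweight}.

Suppose that $L$ is stably $\eps$-balanced, and that either $\eps=0$ or $\Lambda(\xi)=0$. We must show that $\rho$ is constant. The strict inequalities force $\lambda_{p,N}=0$ except at the singular branches of exceptional lines. Since $\phi_p(0)=\phi_{p'}(0)$, connectedness shows that $\phi$ is a constant $c$ on all other components. By \eqref{BI}, exceptional lines do not meet. So $\phi_p(0)=c$ at both singular branches of such a line, and one of the two functions is constant because $\phi$ is nef. Hence $\phi$ and $\rho=\rho_\phi$ are constant.

These arguments use only the empty packing and those of Proposition \ref{structure}. This gives the last assertion of the theorem.

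\smallskip
\emph{Necessity.} Let $X$ be Chow semistable. Fix a packing $\cS$ and a rational point $\xi\in\cK_\cS$. We first make its profile nef. It is already nef on the components meeting a link of $\cS$. If it is not nef on $C$, let $c'$ be the least $t$ with $\deg_CB_t\le d_C$. Replace $c_C$ by $t$ and the values $\phi_p(j)$ at integers by $\max(\phi_p(j),t)$, and let $t$ increase from $c_C$ to $c'$. Write $\beta_t$ for the number of points of $B_t$ on $\tilde C$. Then $2vR_C-(v-\frac12)e_C$ changes at the rate
\begin{equation}\label{rate}
(d_C+1-\deg_CB_t)-2v\tilde g_C-(v-\tfrac12)(\beta_t-2).
\end{equation}
For $t<c'$ we have $\deg_CB_t>d_C$, and so $\beta_t\ge2$, because each $\ell_p\le d_C$. All three terms are therefore nonpositive. Moreover $\Delta$ does not decrease, and the differences $\phi_p(0)-\phi_p(1)$ do not increase. By \eqref{psi} we obtain a rational point $\xi'=(\phi',(\sigma_U))\in\cK_\cS$ with $\phi'$ nef, $\Psi(\xi')\le\Psi(\xi)$ and $\Lambda(\xi')\le\Lambda(\xi)$. Lemma \ref{formula} gives
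\begin{equation}\label{chain}
0\le\Ch(\rho_{\phi'})\le\Psi(\xi')\le\Psi(\xi).
\end{equation}

Restrict from now on to the subcone where $\lambda_{p,N}=0$ unless $p$ is singular or an end. It is rational polyhedral, and \eqref{dual} still holds for it. Let $\Theta(\xi)$ be the sum of the $\sigma_U$ and of the $\lambda_{p,N}$ with $p$ not on an exceptional line. The distributions form a compact convex polytope, on which $\Psi(\xi,\cdot)$ is affine. Apply the minimax theorem to the convex hull of a finite set of generators of the cone. It shows that, if
\begin{equation}\label{minimax}
\Psi+\eps\Lambda-\eps'\Theta\ge0
\end{equation}
on the cone, then the same inequality holds with $\Psi(\cdot,\gamma)$ in place of $\Psi$ for a single $\gamma$. By \eqref{chain} we can take $\eps=\eps'=0$. So $L$ is $0$-balanced, and in particular an admissible distribution exists.

Suppose now that $\Psi(\xi)=0$. Then equality holds throughout \eqref{chain}, and $\phi'$ is the profile of $\rho_{\phi'}$ by \eqref{mono}. After scaling, Lemma \ref{hilbweight} applies to $\rho_{\phi'}$ and $\xi'$. If $X$ is Hilbert semistable, it gives $\Lambda(\xi)\ge\Lambda(\xi')\ge0$. Since $\Psi$ is rational and piecewise linear, \eqref{minimax} holds for all small $\eps>0$ with $\eps'=0$, and its left side then vanishes only where $\Psi=\Lambda=0$. So $L$ is $0^+$-balanced.

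Finally, suppose that $X$ is Chow stable and $\Psi(\xi)=0$, or that $X$ is Hilbert stable and $\Psi(\xi)=\Lambda(\xi)=0$. Then $\phi'$ is a constant $c'$, so all $\sigma_U$ vanish. Let $C$ be a component on which $\phi\ne\phi'$. All terms of \eqref{rate} vanish, and $B_t$ is reduced on $\tilde C$ for $t$ close to $c'$. So $d_C=1$. Also $\Delta(\phi)=\Delta(\phi')$, so $\phi_p(j)=c'$ for $j<\delta$ at every singular branch $p$ of $C$. These branches therefore lie over nodes and belong to $B_t$. There are at most two of them, and \eqref{BI} excludes a single one. Thus $C$ is an exceptional line and $\Theta(\xi)=0$. Hence \eqref{minimax} holds with some $\eps'>0$, which gives the strict inequalities.

It remains to prove connectedness in the stable case. Suppose that the components other than exceptional lines form two disjoint nonempty subcurves $Z_0$ and $Z_1$. Give level $1$ to $Z_1$ and to the exceptional lines meeting only $Z_1$, and level $0$ to all else. Put $\lambda_{p,1}=1$ at the branches where exceptional lines of level $0$ meet $Z_1$. This profile is nef and nonconstant, and $\Psi(\cdot,\gamma)$ takes the same value on it for all $\gamma$. For admissible $\gamma$ we have $u_p=\frac12$ and $G_p(1)=0$ at these branches, so the value is $0$. Also $\Lambda=0$. As we have just seen, this contradicts stability.
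\end{proof}

\begin{defi}
Let $\overline{\mathcal G}^{\,0}_{d,g}$ (resp.\ $\overline{\mathcal G}^{\,+}_{d,g}$) be the category of pairs $(f:\mathcal X\to S,\mathcal L)$, where $f$ is a flat proper family of curves of genus $g$ with at most double points, and $\mathcal L$ is a line bundle of relative degree $d$ that is $0$-balanced (resp.\ $0^+$-balanced) on the geometric fibres. An arrow is a cartesian square together with an isomorphism of the line bundles.
\end{defi}

Let $H_d^{\rm ch}$ be the locus of connected Chow semistable points of the Hilbert scheme. It contains $H_d$.

\begin{teo}\label{stack}
For $g\ge2$, $d>3g-3$ and $d\ge5$ there are isomorphisms
$$[H_d/GL(r+1)]\cong\overline{\mathcal G}^{\,+}_{d,g},\qquad[H^{\rm ch}_d/GL(r+1)]\cong\overline{\mathcal G}^{\,0}_{d,g}.$$
Both are smooth irreducible Artin stacks of dimension $4g-4$.
\end{teo}

\begin{proof}
Being reduced and connected is an open condition, so both loci are open in the Hilbert scheme by Proposition \ref{potential}. We follow the construction of \cite[Theorem 3.2]{melo}. Given $(f,\mathcal L)$, the sheaf $f_*\mathcal L$ is locally free of rank $r+1$ and commutes with base change, because $H^1$ vanishes on the fibres. Over its frame bundle the family is embedded in $\PP^r$. By Theorem \ref{main}, the resulting equivariant map to the Hilbert scheme factors through $H_d$, resp.\ $H_d^{\rm ch}$.

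Conversely, given a $GL(r+1)$-torsor over $S$ with such a map, the universal curve and its linearized ample bundle $\OO(1)$ descend to $S$. By Theorem \ref{main} the fibres are balanced and are embedded by complete linear systems, so the torsor is the frame bundle of the descended family. The two constructions are functorial and mutually inverse.

The stack of curves with double points is smooth, with the smooth curves dense, and line bundles on curves are unobstructed. Smooth curves of degree at least $2g+1$ are Chow stable \cite[Theorem 4.15]{mum}. The last assertion follows.
\end{proof}

\begin{rem}
If $X$ has no links, Hilbert and Chow semistability are both decided by Proposition \ref{basic}. For $g\ge5$, every row of its table occurs on a semistable curve whenever $\frac32<v\le v_0$. Indeed, take a curve with that single singular point, irreducible apart from its pendant component. Its main component has geometric genus at least $3$, so there are no links, and the criterion of \cite{cfhr} applies.
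\end{rem}

\section{Balanced Picard stacks in degree at most $2(2g-2)$}\label{low}

Let $g\ge3$. An \emph{elliptic tail} is a connected subcurve of genus one that meets the rest of $X$ in a single point.

\begin{cor}
Let $\frac{25}{14}<v\le2$. A connected Chow semistable $X\subset\PP^r$, with $L=\OO_X(1)$, has the following properties:
\begin{itemize}
\item[(a)] $X$ is a curve with only nodes, cusps and tacnodes, and without elliptic tails;
\item[(b)] $L$ is ample and satisfies condition {\rm(b)} of Proposition \ref{basic}.
\end{itemize}
Conversely, let $(X,L)$ be a polarized curve of genus $g$ and degree $d$ satisfying {\rm(a)} and {\rm(b)}. Then $L$ embeds $X$ in $\PP^r$. If there is no link of genus one, $X$ is Hilbert and Chow semistable. If $v=2$, then $X$ is always Chow semistable.
\end{cor}

For $v=2$ the inequality reads $|d_Z-2w_Z|\le k_Z/2$, where each point of intersection counts once.

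\begin{proof}
For the first part we only need to exclude elliptic tails. By \eqref{flow}, no subcurve of genus zero meets the rest of $X$ in a single node. So a minimal connected genus one subcurve $E$ of an elliptic tail is again an elliptic tail. It is irreducible, or a cycle of rational curves, or two rational curves meeting in a tacnode. Let $p$ be its attaching branch. The components of $E$ not containing $p$ have total degree at most one, by \eqref{flow}. Hence $L|_E\cong\OO_E(ap+q)$ for a smooth point $q$ of $E$, where $a=d_E-1\ge2$. So $E\setminus\{p,q\}$ is a link.

Take a distribution for the packing formed by this link. By (B1), $2v|\gamma_p|=a+1$, so
$$G_p(a)=-\tfrac12a^2+(v-1)a+2v\gamma_p(1),\qquad G_p(a+1)=G_p(a)+v-\tfrac12.$$
Whether or not $q=p$, condition (B3) gives $G_p(a)\ge v-\frac12>1$. At a node, however, $G_p(a)\le\frac12(v-1)^2$. At a tacnode, which is not on a pendant line since $g\ge3$, the bound $u_p\le\frac52-v$ leaves $a\in\{2,3\}$. If $a=3$, then $G_p(3)\le G_p(3)+G_{p'}(1)=2v-3\le1$. If $a=2$, then $u_{p'}=2v-3>0$, so $p'$ is not on a line by \eqref{line}, and $G_p(2)\le G_p(2)+G_{p'}(2)=4-2v<1$. Each case is contradictory.

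Conversely, assume (a) and (b). Take the admissible distribution constructed in Proposition \ref{basic}. By \eqref{degZ2} and \cite{cfhr}, $L$ is very ample and nonspecial. If there is no link of genus one, Theorem \ref{main} concludes.

Let $v=2$. We check that the same distribution satisfies (B3) for every link $U$. Put $\theta_p=a_p+2-4|\gamma_p|$ at each end. By (B1), $\sum\theta_p$ is $4h$ for two ends and $4h-2$ for one. The difference $G_p(a_p)-\frac12\theta_p^2$ equals $-2$ at a nonsingular branch, $2$ at a cusp, $1$ opposite a pendant line, and $-\frac12u_p^2$ at the other nodes and tacnodes. In the last case $|u_p|$ is the distance $\|\theta_p\|$ from $\theta_p$ to $\mathbb Z$. If there are two singular ends, write $\theta=2h\pm z$. Then
$$\sum G_p(a_p)\ge4h^2+z^2-\|z\|^2\ge4h^2\ge4\kappa_U.$$
Otherwise, as $g\ge3$, exactly one end is singular, and the $\theta_p$ are integers. If $h=1$, then either $X$ has genus two or the image of $\overline U$ is an elliptic tail. So $h=2$. The sum is then at least $18>4\kappa_U=16$ for one end, and at least $14>4\kappa_U=12$ for two.
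\end{proof}

For $v>2$ and $g\ge3$, Hilbert and Chow semistability agree except at $v=\frac72$ and $v=4$ \cite{bfmv}. The next example shows that they differ for every $v\in(\frac32,2]$.

\begin{ex}
Let $X$ be the union of a smooth curve $Y$ of genus $g-2$ and a smooth curve $E$ of genus one, meeting in two nodes with branches $p,q\in E$. Let $L|_E=\OO_E(p+2q)$ and let $L|_Y$ be general of degree $d-3$. Then $L$ is very ample and nonspecial, and the only link is $E\setminus\{p,q\}$, with $(a_p,a_q)=(1,2)$. Conditions (B1) and (B2) say that $u_p+u_q=3-2v$ and $|u_p|,|u_q|\le\frac12$. Condition (B3) reads $(\frac12-u_p)+(2-2u_q)\ge2v+\eps$, that is, $u_q\le-\frac12-\eps$. For $\eps=0$ there is the solution $u_q=-\frac12$, $u_p=\frac72-2v$. For $\eps>0$ there is none. So $X$ is Chow semistable and Hilbert unstable.
\end{ex}

We end by showing that the bound on $d$ is sharp.

\begin{prop}\label{sharp}
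Let $g\ge4$ and $d=3g-3$. Then $H_d$ contains an integral curve with a triple point.
\end{prop}

\begin{proof}
Take a smooth curve $\tilde X$ of genus $g-2$ and a reduced divisor $D$ of degree $3$. Glue the points of $D$ to a seminormal triple point $z$ of a curve $X$ of genus $g$. A line bundle $L$ of degree $d\ge2g+1$ is very ample and nonspecial. Since $g\ge4$, for general $L$ every nonzero section has at least four distinct zeros on $\tilde X$.

Here $\mu=3$. Let $\rho$ be a weight whose profile $\phi$ has level $c$. Put $\delta_t=d-\deg B_t$, and let $\beta_t$ be the number of points of $B_t$. By \eqref{newton},
$$3|\rho|-e(\rho)\ge3|\rho_\phi|-e(\phi)=\int_c^\infty\bigl(2\delta_t+\beta_t-3h^0(L_t)\bigr)\,dt.$$
For $t\ge c$ we have $h^0(L_t)\ge1$, and either $B_t$ misses $D$ or $B_t\ge D$. If $H^1(L_t)=0$, the integrand is $\deg B_t+\beta_t$ in the first case and $\deg B_t+\beta_t-6$ in the second. It is nonnegative, and zero only for $B_t=0$ or $B_t=D$.

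Let $H^1(L_t)\ne0$, so that $\beta_t\ge1$. If $h^0(L_t)=1$, the integrand is positive because $\delta_t+\beta_t\ge4$. If $h^0(L_t)\ge2$, apply Clifford's theorem on $\tilde X$, to $\tilde L(-B_t-D)$ in the first case and to $\tilde L(-B_t)$ in the second. It gives $\delta_t\ge2h^0(L_t)-1$ in the first case, and $\delta_t\ge2h^0(L_t)-2$ in the second, where $\beta_t\ge3$. Again the integrand is positive.

So $X$ is Chow semistable. Up to scaling and adding constants, the only nonconstant weight with $\Ch(\rho)=0$ is the weight $\rho_{\{z\}}$ from the proof of Proposition \ref{potential}. Its limit cycle consists of $\tilde X$, embedded in a hyperplane by $\tilde L(-D)$, and of the three lines joining $z$ to the points of $D$. These points are not collinear, as $\tilde L(-2D)$ is nonspecial. So this reduced curve has genus $g$ and equals $X_0$. Each line contributes the weights $1,\dots,m-1$ to $H^0(X_0,\OO(m))$, and $z$ contributes $m$. Hence $W_m=m+3\binom m2=mP(m)/(r+1)$, and $X$ is Hilbert semistable.
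\end{proof}

\begin{thebibliography}{BFMV}

\bibitem[AFS]{afs} J. Alper, M. Fedorchuk and D. I. Smyth, \emph{Singularities with $\mathbb G_m$-action and the log minimal model program for $\overline M_g$}, J. Reine Angew. Math. 721 (2016).

\bibitem[BFMV]{bfmv} G. Bini, F. Felici, M. Melo and F. Viviani, \emph{Geometric invariant theory for polarized curves}, Lecture Notes in Math. 2122, Springer, 2014; arXiv:1109.6908.

\bibitem[C]{cap} L. Caporaso, \emph{A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994).

\bibitem[CFHR]{cfhr} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999).

\bibitem[G]{gie} D. Gieseker, \emph{Lectures on moduli of curves}, Tata Institute of Fundamental Research, 1982.

\bibitem[HH]{hh} B. Hassett and D. Hyeon, \emph{Log minimal model program for the moduli space of stable curves: the first flip}, Ann. of Math. 177 (2013).

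\bibitem[JS]{js} J. Jackson and D. Swinarski, \emph{The worst destabilizing 1-parameter subgroup for toric rational curves with one unibranch singularity}, arXiv:2502.00458.

\bibitem[K]{kempf} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978).

\bibitem[LW]{lw} J. Li and X. Wang, \emph{Hilbert--Mumford criterion for nodal curves}, Compos. Math. 151 (2015); arXiv:1108.1727.

\bibitem[Me]{melo} M. Melo, \emph{Compactified Picard stacks over $\overline{\mathcal M}_g$}, Math. Z. 263 (2009); arXiv:0710.3008.

\bibitem[Mu]{mum} D. Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).

\end{thebibliography}

\end{document}
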